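\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{defi}[teor]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\ii}{\mathrm i}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Non-integrability of the Euler--Weil--Petersson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
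We show that the Euler--Weil--Petersson equation, which governs the geodesics of the
universal Teichm\"uller space, is not completely integrable: every conservation law which is
analytic at the origin, or is just a formal power series in the Fourier coefficients, is a
function of the energy. No locality, symmetry or growth assumption is made.
The same holds for Kirillov's two-parameter family of K\"ahler metrics, and in particular for
the Wunsch equation. The proof turns the leading term of a conservation law into a
homomorphism between tensor powers of modules of densities, and then locates its support.
It also shows that the generalized Constantin--Lax--Majda equation has no non-constant formal
conservation law outside an explicit countable set of parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main result}

In this paper we find all the conservation laws, regular at the origin, of the
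Euler--Weil--Petersson (EWP) equation
\begin{equation}\label{EWP}
m_t+u\,m_\theta+2u_\theta\, m=0,\qquad m=-\mathcal H(u_{\theta\theta\theta}+u_\theta),
\qquad \theta\in\T:=\R/2\pi\Z,
\end{equation}
where $\mathcal H e^{\ii j\theta}=-\ii\sign(j)e^{\ii j\theta}$ is the Hilbert transform.
In terms of Fourier coefficients $m_j=|j^3-j|u_j$, and $u$ is normalized by
$u_0=u_{\pm1}=0$. Equation \eqref{EWP} has the Hamiltonian form $m_t=J(m)\nabla H(m)$, with
\begin{equation}\label{energy}
H(m)=\frac12\int_\T m\,u\,d\theta,\qquad J(m)=-(m\,\partial_\theta+\partial_\theta\, m),
\end{equation}
on the phase space $H^s_*:=\{m\in H^s(\T,\R):\ m_0=m_{\pm1}=0\}$, $s\ge0$.

The EWP equation is the Euler--Arnold equation of the Weil--Petersson metric on
$\mathrm{PSL}_2(\R)\backslash\Diff(\T)$, the smooth part of the universal Teichm\"uller space
\cite{NV,TT,GR}. Its closest relatives are the Korteweg--de Vries, Camassa--Holm and
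Hunter--Saxton equations. These are geodesic equations on the Virasoro group or on its
homogeneous spaces, and all three are completely integrable \cite{KM}. Like the Camassa--Holm
equation, \eqref{EWP} has soliton-like solutions whose momentum is a finite sum of Dirac
masses, the \emph{teichons} \cite{Ku}. It is then natural to ask whether \eqref{EWP} is
completely integrable too. This is stated as an open question by Kushnarev and Narayan
\cite[Section 1]{KN}. We answer it in the negative, with the following notion of conservation
law.

\begin{defi}\label{def:integral}
A \emph{first integral} is a $C^1$ function $F$, defined near the origin of the phase space,
whose derivative along the vector field of the equation vanishes at every smooth $m$.
A \emph{formal first integral} is a power series in the Fourier coefficients $m_j$, with
arbitrary complex coefficients, whose formal derivative along the vector field is zero
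(see \eqref{derivation}).
\end{defi}

\begin{Teo}\label{Main}
Every formal first integral of the EWP equation \eqref{EWP} is a power series in the energy
$H$. Consequently, for every $s\ge0$, a first integral which is analytic near the origin of
$H^s_*$ has there the form $f(H)$ with $f$ analytic, and the Taylor series at the origin of a
$C^\infty$ first integral is a power series in $H$.
\end{Teo}

The Weil--Petersson metric is the degenerate member of Kirillov's family of invariant K\"ahler
metrics on $\mathrm{Rot}(\T)\backslash\Diff(\T)$, see \cite{KY}. Their geodesic equations, on
functions with zero average, are
\begin{equation}\label{Kir}
m_t+u\,m_\theta+2u_\theta\, m=0,\qquad m_j=(\alpha|j|^3+\beta|j|)\,u_j,\qquad
\alpha\ge0,\quad \alpha+\beta>0 .
\end{equation}
For $\alpha=0$, $\beta=1$ this is the Wunsch equation \cite{Wu,BKP}.

\begin{Teo}[K\"ahler metrics]\label{Main2}
The conclusions of Theorem \ref{Main} hold for each of the equations \eqref{Kir}, on the phase
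space of functions with zero average.
\end{Teo}

The proof does not need a Hamiltonian structure. It also applies to the generalized
Constantin--Lax--Majda equation of Okamoto, Sakajo and Wunsch \cite{OSW},
\begin{equation}\label{gCLM}
\omega_t+a\,v\,\omega_\theta=v_\theta\,\omega,\qquad v_\theta=\mathcal H\omega,\qquad
\int_\T\omega\,d\theta=\int_\T v\,d\theta=0 .
\end{equation}

\begin{Teo}[Vorticity models]\label{Main3}
Assume that $a\in\R$ is neither a non-negative rational number nor one of
$-\frac12,-1,-\frac32,-2,\dots$ Then every formal first integral of \eqref{gCLM} is constant.
\end{Teo}

There are three main difficulties.
\begin{itemize}
\item The equations are purely quadratic. There are no linear frequencies, hence no Birkhoff
normal form at the origin in which to look for an obstruction.
\item An integral may be non-local and may contain any number of derivatives. We have no
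information on the behaviour of its coefficients at high frequencies, and we cannot evaluate
it on singular solutions such as the teichons.
\item The degree of an integral is not bounded. Each degree gives an infinite linear system,
and all these systems must be solved together.
\end{itemize}

We add a few comments on the scope of the results.

\subsubsection*{The notion of integrability}
The integrable equations recalled above have infinitely many independent \emph{polynomial}
first integrals. For the Camassa--Holm equation, for instance, one takes the Taylor
coefficients at $\zeta=0$ of the Floquet discriminant of $y''=(\frac14+\zeta m)y$, see
\cite{CM}. By Theorem \ref{Main} the EWP equation has none besides the polynomials in $H$.
Likewise, if a Lax pair for \eqref{EWP} has a spectral invariant which is analytic at $m=0$,
then this invariant is a function of the energy. Some regularity at the origin is needed,
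since the Casimir $\int|m|^{1/2}d\theta$ is conserved for any choice of the metric. We make no
claim on integrals which are singular at $m=0$.

\subsubsection*{Killing tensors}
In the geodesic equation $u$ is defined only up to $\mathfrak{sl}_2(\R)$. A conserved quantity
which does not depend on this choice is in particular a first integral for our normalization.
Hence the only $\Diff(\T)$-invariant Killing tensors of the Weil--Petersson metric are the
multiples of its symmetric powers. The same is true for Kirillov's metrics.

\subsubsection*{Dispersive terms}
One may add $c_1u_\theta+c_2u_{\theta\theta\theta}$ to the right hand side of \eqref{EWP} or
\eqref{Kir}, as one does in passing from the inviscid Burgers equation to KdV. The energy is
still conserved, and the part of highest degree of a polynomial first integral is an integral
of the original equation. By induction on the degree, all the polynomial first integrals are
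again polynomials in $H$.

\subsubsection*{The exceptional values of $a$}
Some values must be excluded in Theorem \ref{Main3}. For $a=-2,-3,\dots$ the polynomial
$\int\omega^{-a}d\theta$ is conserved, and $a=-\frac12$ is the Wunsch equation, covered by
Theorem \ref{Main2}. For the exceptional values other than $-\frac12$ we do not classify the
integrals. In particular we do not treat the De Gregorio equation $a=1$.

\subsection{Some literature}
The identification of the K\"ahler metric on $\mathrm{PSL}_2(\R)\backslash\Diff(\T)$ with the
Weil--Petersson metric is due to Nag and Verjovsky \cite{NV}. Its Hilbert manifold structure
and its curvature were studied by Takhtajan and Teo \cite{TT}, and Sharon and Mumford
\cite{SM} introduced it in the analysis of plane shapes. Gay-Balmaz and Ratiu \cite{GR}
studied equation \eqref{EWP} in the energy space. Preston and Washabaugh \cite{PW} proved that
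its smooth solutions are global, whereas the non-zero smooth solutions of the Wunsch equation
blow up. The geodesic equations of Kirillov's metrics are discussed in \cite{GMV}.

The closest results on integrability that we know are those of Constantin and Kolev
\cite{CK} and of Constantin, Kolev and Lenells \cite{CKL}. They show that, among the $H^k$
metrics of integer order, only $k=0$ and $k=1$ give equations which are bi-Hamiltonian with
respect to a modified Lie--Poisson structure. These results concern differential inertia
operators, and they exclude one way of constructing integrals rather than the integrals
themselves. We are not aware of an earlier classification of the conservation laws of
\eqref{EWP}, \eqref{Kir} or \eqref{gCLM}.

\subsection{The general strategy}\label{strategy}
Let $F$ be a homogeneous formal first integral of \eqref{EWP} or \eqref{Kir}.

\smallskip
\noindent$(i)$ We split the vector field as $\cD_++\cD_-$, where $\cD_\pm$ raises by one the
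degree in the modes of positive, respectively negative, frequency. Let $F_{p,q}$ be the part
of $F$ with the largest number $p$ of positive modes, $q$ being the number of negative ones.
Then $\cD_+F_{p,q}=0$.

\smallskip
\noindent$(ii)$ The flow of $\cD_+$ is a free motion. Indeed, if a complex solution has only
positive frequencies and $\eta$ is its Lagrangian flow, then
$\alpha\,\mathrm{Sch}(\eta)-\frac\beta2\eta_\theta^2$ is an affine function of time. Here
$\mathrm{Sch}$ is the Schwarzian derivative, and $(\alpha,\beta)=(1,-1)$ for \eqref{EWP}. We
take this quantity as a position variable $S$. An integral of a free motion which is
polynomial in the velocity is also polynomial in the position.

\smallskip
\noindent$(iii)$ Holomorphic changes of coordinate act on $S$ by affine maps, and the term of
highest degree in $S$ sees only their linear part. So the single relation $\cD_+F_{p,q}=0$
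produces a non-zero linear map which commutes with an infinite dimensional Lie algebra. It goes
from the $n$-th to the $q$-th tensor power of a space of quadratic differentials, for some
$n\ge p$.

\smallskip
\noindent$(iv)$ We show that such a map is supported on configurations in which each of the
$n$ source points is paired with its own target point. This gives $p\le q$. The opposite
inequality follows by symmetry, and only the powers of the energy remain.

\subsection{Main novelties and scheme of the proof}
In \textbf{section} \ref{sec:setting} we put the three equations in a common form and state
Theorem \ref{General}, which contains all our results.

In \textbf{section} \ref{sec:leading} we carry out item $(i)$. For geodesic flows on surfaces
this step is classical: it is the splitting of Guillemin and Kazhdan \cite{GK}, and it gives
the holomorphic differential attached to a polynomial integral \cite{Ko}.

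In \textbf{section} \ref{sec:straight} we carry out items $(ii)$ and $(iii)$. The underlying
geometry is known. The complexification of a K\"ahler manifold has two foliations with flat
leaves, and for the Weil--Petersson metric the flat coordinate is the Bers embedding, see
Loustau and Sanders \cite{LS}. Our point is that flatness and homogeneity together reduce the
classification of integrals to representation theory. We work with finite jets, so that no
question of convergence arises.

In \textbf{section} \ref{sec:support} we carry out item $(iv)$. The study of tensor products
of density modules goes back to Feigin and Fuchs \cite{FF}; see \cite{FKK} for recent
finiteness results. Proposition \ref{rigidity} belongs to this circle of ideas, and we prove
it directly in the form we need. We separate distinct points by interpolation, so that only
paired configurations survive. The same device, in the form of a Vandermonde determinant,
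excludes the non-trivial resonances of the Degasperis--Procesi hierarchy in \cite{FGPa,FGP}.
Here the operators are not diagonal, and the interpolation is done over a local ring.

In \textbf{section} \ref{sec:end} we conclude. Two elementary facts are proved in Appendix
\ref{app}. The proofs do not rely on any of the results quoted above.

\section{Functional Setting}\label{sec:setting}

\noindent{\bf The equations.} We consider
\begin{equation}\label{eq}
m_t+u\,m_\theta+\lambda\,u_\theta\, m=0,\qquad m_j=\sign(j)\,\sigma(j)\,u_j,\qquad
\sigma(j):=\alpha j^3+\beta j,
\end{equation}
with $u_j=m_j=0$ for $|j|<k_0$. The parameters $\lambda,\alpha,\beta\in\R$ and
$k_0\in\{1,2\}$ satisfy
\begin{equation}\label{hyp}
\alpha(\lambda-2)=0,\qquad\quad \{j\in\Z:\ \sigma(j)=0\}=\{j\in\Z:\ |j|<k_0\}.
\end{equation}
Equation \eqref{EWP} is the case $\lambda=2$, $\sigma(j)=j^3-j$, $k_0=2$. The equations
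\eqref{Kir} have $\lambda=2$, $k_0=1$. For $a\ne0$ the substitution $u=av$, $m=-a\omega$ turns
\eqref{gCLM} into the case $\lambda=-1/a$, $\sigma(j)=j$, $k_0=1$.

We shall use the identity
\begin{equation}\label{cocycle}
(l+\lambda k)\,\sigma(l)-(k+\lambda l)\,\sigma(k)=(l-k)\,\sigma(k+l),\qquad k,l\in\Z .
\end{equation}
For $\sigma(j)=j$ both sides equal $l^2-k^2$. For $\sigma(j)=j^3$ and $\lambda=2$ both sides
equal $(l^2-k^2)(l+k)^2$. By linearity and \eqref{hyp} this proves \eqref{cocycle}.

In Fourier coefficients \eqref{eq} reads
$\ii\dot m_j=X_j:=\sum_{k+l=j}(l+\lambda k)u_km_l$. We collect the terms with indices of
opposite signs by means of \eqref{cocycle} and obtain
\begin{equation}\label{field}
X_j=\sum_{\substack{k+l=j\\ kl>0}}(l+\lambda k)\,u_k m_l
\;+\;\sigma(j)\sum_{\substack{k+l=j\\ k<0<l}}(l-k)\,u_ku_l .
\end{equation}
In particular $X_j=0$ for $|j|<k_0$, so the phase space is invariant.

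\medskip
\noindent{\bf Formal series.} We regard the $m_j$, $|j|\ge k_0$, as independent complex
variables. A formal series is an arbitrary, possibly infinite, linear combination of the
monomials $m_{j_1}\cdots m_{j_d}$. Such a monomial has \emph{degree} $d$ and \emph{momentum}
$j_1+\dots+j_d$. Formal series form an algebra, on which we have the derivation
\begin{equation}\label{derivation}
\cD F:=\sum_{|j|\ge k_0}X_j\,\frac{\partial F}{\partial m_j}.
\end{equation}
This is well defined. Indeed a given monomial of $\cD F$ comes only from the finitely many
monomials obtained by replacing two of its factors $m_km_l$ with $m_{k+l}$. The formal first
integrals are the elements of $\ker\cD$. If $\lambda=2$ then $\cD H=0$, because
$u(um_\theta+2u_\theta m)=(u^2m)_\theta$.

The operator $\cD$ raises the degree by one and preserves the momentum. Hence each part of
given degree and momentum of a formal first integral is a formal first integral. We denote by
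$F^\vee$ the image of $F$ under the reflection $m_j\mapsto m_{-j}$. Since
$X_j^\vee=-X_{-j}$, we have
\begin{equation}\label{reflection}
\cD(F^\vee)=-(\cD F)^\vee .
\end{equation}

\medskip
\noindent{\bf Modules of densities.} Let $\gn$ be the Lie algebra with basis $e_k$,
$k\ge k_0$, and bracket $[e_k,e_l]=(l-k)e_{k+l}$. For $\mu\in\R$ it acts on the space of
polynomials $\cV_\mu:=x^{k_0}\C[x]$ by
\begin{equation}\label{action}
e_k\,x^l=(l+\mu k)\,x^{l+k}.
\end{equation}
The same formula with $k=0$ defines the degree operator $e_0$. These operators act on tensor
powers by the Leibniz rule. We identify
\[
\cV_\mu^{\otimes n}=\pi_n\,\C[x_1,\dots,x_n],\qquad \pi_n:=(x_1\cdots x_n)^{k_0}.
\]
By \eqref{hyp} the linear map
\begin{equation}\label{Omega}
\Omega:\gn\to\cV_\lambda,\qquad \Omega e_k:=\sigma(k)\,x^k,
\end{equation}
is bijective, and \eqref{cocycle} says that it is a cocycle:
\begin{equation}\label{cocycle2}
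\Omega[e,e']=e\,\Omega e'-e'\,\Omega e,\qquad e,e'\in\gn .
\end{equation}

\begin{defi}\label{def:inter}
Let $n,q\ge1$. An \emph{intertwiner} is a linear map
$\Theta:\cV_\lambda^{\otimes n}\to\cV_2^{\otimes q}$ which preserves the degree of polynomials
and commutes with $\gn$.
\end{defi}

\begin{defi}\label{def:nonres}
We say that $\lambda$ is \emph{non-resonant} if $c\lambda\notin\{2,1,0,-1,-2,\dots\}$ for
every integer $c\ge1$.
\end{defi}

We can now state the general form of our results.

\begin{teor}\label{General}
Assume \eqref{hyp}. If $\lambda=2$ then $\ker\cD=\C[[H]]$. If $\lambda$ is non-resonant then
$\ker\cD=\C$.
\end{teor}

\section{The leading term of a first integral}\label{sec:leading}

We use momenta for the positive modes and velocities for the negative ones:
\[
\phi_j:=m_j,\qquad \psi_j:=u_{-j}=\frac{m_{-j}}{\sigma(j)},\qquad j\ge k_0 .
\]
We write $\phi=\sum\phi_jx^j\in\cV_\lambda$, and we regard $\psi$ as the linear form on
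$\cV_2$ with $\langle\psi,x^j\rangle=\psi_j$. Note that
\begin{equation}\label{ephi}
e_\phi:=\Omega^{-1}\phi=\sum_{k\ge k_0}u_ke_k,
\qquad\mbox{and}\qquad H=2\pi\sum_{j\ge k_0}\phi_j\psi_j .
\end{equation}
A series has \emph{bidegree} $(p,q)$ if it is homogeneous of degree $p$ in $\phi$ and of
degree $q$ in $\psi$. The \emph{leading term} of a non-zero homogeneous series $F$ is its
non-zero component $F_{p,q}$ with the largest $p$.

Let $F$ have degree $d\ge1$ and zero momentum. Then $p,q\ge1$, and in each monomial the
indices of the $\phi_j$ and those of the $\psi_j$ have the same sum. Therefore
\begin{equation}\label{defT}
F_{p,q}=\langle\psi^{\otimes q},T(\phi)\rangle,\qquad T(\phi)=\widetilde T(\phi^{\otimes p}),
\end{equation}
where $\widetilde T:\cV_\lambda^{\otimes p}\to\cV_2^{\otimes q}$ is linear, preserves the
degree of polynomials and takes values in the symmetric tensors.

\begin{lem}\label{lem:leading}
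If in addition $\cD F=0$, then
\begin{equation}\label{homological}
dT(\phi)[e_\phi\,\phi]=e_\phi\,T(\phi)\qquad\forall\,\phi\in\cV_\lambda .
\end{equation}
\end{lem}

\begin{proof}
Let $j\ge k_0$. By \eqref{field}, $X_j$ contains only terms of bidegree $(2,0)$ and $(1,1)$,
and $X_{-j}$ only terms of bidegree $(0,2)$ and $(1,1)$. Thus $\cD=\cD_++\cD_-$, where $\cD_+$
raises the bidegree by $(1,0)$ and $\cD_-$ by $(0,1)$. The first sum in \eqref{field} for
$X_j$, and the second one for $X_{-j}$, give
\[
\cD_+\phi_j=\sum_{\substack{k+l=j\\ k,l\ge k_0}}(l+\lambda k)\,u_k\phi_l,\qquad
\cD_+\psi_j=-\sum_{k\ge k_0}(j+2k)\,u_k\psi_{j+k}.
\]
By \eqref{action} and \eqref{ephi} these formulas mean that $\cD_+\phi=e_\phi\phi$ in
$\cV_\lambda$, and that $\cD_+\langle\psi,w\rangle=-\langle\psi,e_\phi w\rangle$ for
$w\in\cV_2$. Since $p$ is maximal, the component of bidegree $(p+1,q)$ of $\cD F$ is
\[
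0=\cD_+F_{p,q}=\big\langle\psi^{\otimes q},\;dT(\phi)[e_\phi\phi]-e_\phi T(\phi)\big\rangle .
\]
The tensor on the right is symmetric and $\psi$ is arbitrary, so this tensor is zero.
\end{proof}

\section{Straightening of the leading flow}\label{sec:straight}

Equation \eqref{homological} says that $T$ is equivariant at each point $\phi$ in a single
direction $e_\phi\in\gn$. The aim of this section is to obtain from $T$ a map which is
equivariant in all directions.

\begin{prop}\label{straight}
Let $T\ne0$ be as in \eqref{defT} and satisfy \eqref{homological}. Then, for some
$0\le r\le p$, there is a non-zero intertwiner
$\Theta:\cV_\lambda^{\otimes(r+p)}\to\cV_2^{\otimes q}$. If $r=0$ then
$T(\phi)=\Theta(\phi^{\otimes p})$.
\end{prop}

Fix $N\ge k_0$. Let $V^N$ and $W^N$ be the quotients of $\cV_\lambda$ and $\cV_2^{\otimes q}$
by the span of the monomials of degree larger than $N$. Let $\gn^N$ be the quotient of $\gn$ by
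the span of the $e_k$ with $k>N$. This is a finite dimensional nilpotent Lie algebra, acting
on $V^N$ and $W^N$ by nilpotent operators. The maps $\Omega$ and $T$ respect the degree, so
they pass to the quotients, and so do \eqref{cocycle2} and \eqref{homological}.

Let $G^N=\exp\gn^N$ be the simply connected group of $\gn^N$. It acts linearly on $V^N$ and
$W^N$. By \eqref{cocycle2} the formula $e\,(S,t):=(eS+t\,\Omega e,0)$ defines a representation
of $\gn^N$ on $V^N\oplus\C$. We exponentiate it and restrict it to the hyperplane $t=1$. This
gives an affine action of $G^N$ on $V^N$,
\begin{equation}\label{affine}
g\star S=gS+g\star0,\qquad (\exp e)\star 0=\sum_{h\ge0}\frac{e^h\,\Omega e}{(h+1)!}.
\end{equation}

\begin{lem}\label{lem:orbit}
The map $e\mapsto(\exp e)\star0$ is a bijection from $\gn^N$ to $V^N$ with polynomial inverse.
\end{lem}

\begin{proof}
Let $e=\sum t_ke_k$. By \eqref{affine} the coefficient of $x^j$ in $(\exp e)\star0$ is
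$\sigma(j)t_j$ plus a polynomial in the $t_k$ with $k<j$. Since $\sigma(j)\ne0$ for
$k_0\le j\le N$, we can solve recursively for the $t_j$.
\end{proof}

By Lemma \ref{lem:orbit} we can define a polynomial map $\cT^N:V^N\times V^N\to W^N$ by
\begin{equation}\label{extension}
\cT^N(g\star0,\phi):=g\,T(g^{-1}\phi),\qquad g\in G^N .
\end{equation}
It is homogeneous of degree $p$ in $\phi$, and it satisfies
\begin{equation}\label{equiv}
\cT^N(0,\phi)=T(\phi),\qquad \cT^N(g\star S,g\phi)=g\,\cT^N(S,\phi).
\end{equation}
Differentiating the second identity with respect to $g$ we get, for all $e\in\gn^N$,
\begin{equation}\label{equiv2}
d_S\cT^N(S,\phi)[\Omega e+eS]+d_\phi\cT^N(S,\phi)[e\phi]=e\,\cT^N(S,\phi).
\end{equation}
The next lemma says that $\cT^N$ is constant along the free motion
$t\mapsto(S+t\phi,\phi)$.

\begin{lem}\label{lem:free}
One has $d_S\cT^N(S,\phi)[\phi]=0$ for all $S,\phi\in V^N$.
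\end{lem}

\begin{proof}
Take $S=0$ and $e=e_\phi$ in \eqref{equiv2}. Since $\Omega e_\phi=\phi$, equation
\eqref{homological} gives $d_S\cT^N(0,\phi)[\phi]=0$. By \eqref{affine} and \eqref{equiv},
\[
\cT^N(g\star0+t\,g\phi,\;g\phi)=g\,\cT^N(t\phi,\phi).
\]
The derivative at $t=0$ gives $d_S\cT^N(g\star0,g\phi)[g\phi]=0$. By Lemma \ref{lem:orbit}
every point of $V^N\times V^N$ has the form $(g\star0,g\phi)$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{straight}}]
We first remove the truncation. For $t\in\C\setminus\{0\}$ consider the dilation which
multiplies $e_k$, and the homogeneous polynomials of degree $k$, by $t^k$. It respects the
bracket and the actions, and it commutes with $\Omega$ and $T$. Hence it commutes with
$\cT^N$. So the coefficient in $\cT^N$ of a monomial
$S_{k_1}\cdots S_{k_r}\phi_{l_1}\cdots\phi_{l_p}$ is homogeneous of degree
$K=\sum k_i+\sum l_i$. The construction \eqref{extension} commutes with the projections from
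level $N+1$ to level $N$. Therefore this coefficient is an element of $\cV_2^{\otimes q}$
which does not depend on $N$, as soon as $N\ge K$.

Collecting the monomials of degree $r$ in $S$ we obtain maps
\[
\cT_r(S,\phi)=\Theta_r(S^{\otimes r}\otimes\phi^{\otimes p}),\qquad
\Theta_r:\cV_\lambda^{\otimes(r+p)}\to\cV_2^{\otimes q},\qquad r\ge0 .
\]
Here $\Theta_r$ is linear, preserves the degree, and is symmetric in the first $r$ and in the
last $p$ arguments. Moreover $\cT_0=T\ne0$.

By Lemma \ref{lem:free} we have $d_S\cT_r(S,\phi)[\phi]=0$ for each $r$. Lemma \ref{lem:sl2},
applied to the components of each truncation, shows that $\cT_r=0$ for $r>p$. Let $r$ be the
largest index with $\cT_r\ne0$. The part of degree $r$ in $S$ of \eqref{equiv2} is
\[
d_S\cT_{r+1}[\Omega e]+d_S\cT_r[eS]+d_\phi\cT_r[e\phi]=e\,\cT_r ,\qquad e\in\gn,
\]
and its first term is zero. Thus $\Theta_re-e\Theta_r$ vanishes on all the tensors
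$S^{\otimes r}\otimes\phi^{\otimes p}$. This map has the same symmetries as $\Theta_r$, so it
vanishes by polarization. We take $\Theta:=\Theta_r$.
\end{proof}

\section{The support of an intertwiner}\label{sec:support}

The main result of this section is the following.

\begin{prop}\label{rigidity}
Let $\Theta:\cV_\lambda^{\otimes n}\to\cV_2^{\otimes q}$ be an intertwiner.
\begin{itemize}
\item[(i)] If $\lambda$ is non-resonant, then $\Theta=0$.
\item[(ii)] If $\lambda=2$ and $n>q$, then $\Theta=0$.
\item[(iii)] If $\lambda=2$ and $n=q$, then the restriction of $\Theta$ to the symmetric
tensors is a multiple of the identity.
\end{itemize}
\end{prop}

\subsection{Evaluation at a point}
Fix $z=(z_1,\dots,z_q)\in\C^q$ with distinct non-zero entries. We set
$R:=\C[x_1,\dots,x_n]$, $\partial_i:=\partial/\partial x_i$, and we define
\begin{equation}\label{tau}
\tau:R\to\C,\quad \tau(f):=\big(\Theta(\pi_nf)\big)(z),\qquad
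\mathcal J:=\{f\in R:\ \tau(fR)=0\}.
\end{equation}
Thus $\mathcal J$ is the largest ideal on which $\tau$ vanishes, and $\mathcal J=R$ if and
only if $\tau=0$. The minimal primes over $\mathcal J$ play the role of the components of the
support of $\tau$.

Consider the space of polynomials in one variable
\[
\mathfrak a:=\big\{v\in\C y+y^{k_0+1}\C[y]:\ v(z_1)=\dots=v(z_q)=0\big\}.
\]
For $v=\sum v_ky^{k+1}\in\mathfrak a$ the operator $e_v:=\sum v_ke_k$ lies in $\C e_0+\gn$, so
it commutes with $\Theta$. By \eqref{action} it acts on $\cV_\mu$ as
$v(x)\partial_x+\mu(v'(x)-v(x)/x)$. In particular
$(e_v\Phi)(z)=2\sum_kv'(z_k)\Phi(z)$ for $\Phi\in\cV_2^{\otimes q}$. It follows that
\begin{equation}\label{invariance}
\tau(D_vf)=0\qquad\forall\,v\in\mathfrak a,\ f\in R,
\end{equation}
where
\begin{equation}\label{Dv}
D_v:=\sum_{i=1}^n\Big(v(x_i)\partial_i+\lambda v'(x_i)+(k_0-\lambda)\frac{v(x_i)}{x_i}\Big)
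-2\sum_{k=1}^qv'(z_k).
\end{equation}

\subsection{Clusters}
Let $\gp$ be a prime ideal of $R$. We divide the elements $0,z_1,\dots,z_q,x_1,\dots,x_n$ of
$R$ into classes modulo $\gp$, and we call these classes \emph{clusters}. A cluster contains at
most one of the constants $0,z_1,\dots,z_q$. Its \emph{center} $\xi$ is this constant, if there
is one, and otherwise it is one of its variables, chosen once and for all. To a cluster which
contains $c\ge1$ variables we attach the \emph{exponent}
\begin{equation}\label{exponent}
\gamma:=\begin{cases}
c\,k_0 &\mbox{if }\xi=0,\\
c\,\lambda-2 &\mbox{if }\xi\in\{z_1,\dots,z_q\},\\
c\,\lambda-1 &\mbox{if }\xi\in\{x_1,\dots,x_n\}.
\end{cases}
\end{equation}

\begin{lem}\label{lem:cluster}
Let $\gp$ be a minimal prime over $\mathcal J$. Then the exponent of every cluster which
contains a variable belongs to $\{0,-1,-2,\dots\}$.
\end{lem}

\begin{proof}
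Fix such a cluster, with center $\xi$ and exponent $\gamma$, and let $C$ be the set of the
indices of its variables. Let $A:=R_\gp$ be the local ring at $\gp$ and $\gm:=\gp A$. By Lemma
\ref{lem:local} there are $M\ge2$ and $s_0\in R\setminus\gp$ such that
\begin{equation}\label{s0}
s_0R\cap\gm^M\subseteq\mathcal J .
\end{equation}

\smallskip
\noindent{\bf Step 1: interpolation.} The difference of the centers of two distinct clusters
is a unit of $A$. By the Chinese remainder theorem there is $v\in A[y]$ such that
\begin{equation}\label{interp}
v\equiv y-\xi \mod (y-\xi)^{M+1},\qquad
v\equiv0\mod (y-\xi')^{M+1}\quad\mbox{for every center }\xi'\ne\xi .
\end{equation}
All of $0,z_1,\dots,z_q$ are centers. Hence $v$ vanishes at these points and has no term in
$y^2$. So $v$ satisfies the linear conditions which define $\mathfrak a$, and we can write it
as a finite sum $v=\sum_\ell h_\ell v_\ell$ with $h_\ell\in A$ and $v_\ell\in\mathfrak a$. We
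define an operator on $A$ by
\[
\cE f:=\sum_\ell D_{v_\ell}(h_\ell f).
\]
Choose a multiple $s\in R\setminus\gp$ of $s_0$ such that $sh_\ell\in R$ for all $\ell$. The
$D_{v_\ell}$ are first order operators with coefficients in $R$. Therefore \eqref{invariance}
gives, for $K\ge2$,
\begin{equation}\label{loss}
f\in s^KR\quad\Longrightarrow\quad \cE f\in s^{K-2}R\quad\mbox{and}\quad\tau(\cE f)=0 .
\end{equation}

\smallskip
\noindent{\bf Step 2: the form of $\cE$.} Let $v'$ be the derivative of $v$ in $y$, and let
$\partial_iv:=\sum_\ell(\partial_ih_\ell)v_\ell$ be the derivative of its coefficients. Then
\begin{equation}\label{formE}
\cE=\sum_{i=1}^n\Big(v(x_i)\partial_i+(\partial_iv)(x_i)+\lambda v'(x_i)
+(k_0-\lambda)\frac{v(x_i)}{x_i}\Big)-2\sum_{k=1}^qv'(z_k).
\end{equation}
We compute the coefficients modulo $\gm^M$. Each $x_i$ differs from the center of its cluster
by an element of $\gm$, and $x_i$ is a unit unless this center is $0$. By \eqref{interp}, for
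$i\notin C$ all the four coefficients in the $i$-th summand belong to $\gm^M$. For $i\in C$ we
have
\[
v(x_i)\equiv x_i-\xi,\qquad v'(x_i)\equiv1,\qquad (\partial_iv)(x_i)\equiv-\partial_i\xi,
\qquad
\frac{v(x_i)}{x_i}\equiv\begin{cases}1&\mbox{if }\xi=0,\\ (x_i-\xi)/x_i&\mbox{if }\xi\ne0.
\end{cases}
\]
The sum $\sum_{i\in C}\partial_i\xi$ equals $1$ if $\xi$ is a variable and $0$ otherwise. The
sum $\sum_kv'(z_k)$ equals $1$ if $\xi$ is one of the $z_k$ and $0$ otherwise. Let
$\gq\subseteq\gm$ be the ideal of $A$ generated by the $x_i-\xi$, $i\in C$. Comparing with
\eqref{exponent} we find
\begin{equation}\label{formE2}
\cE=\mathsf D+\gamma+b+\cE',\qquad \mathsf D:=\sum_{i\in C}(x_i-\xi)\partial_i,\qquad
b\in\gq,\qquad \cE'A\subseteq\gm^M .
\end{equation}

\smallskip
\noindent{\bf Step 3: conclusion.} The derivation $\mathsf D$ maps $A$ into $\gq$. Moreover
$\mathsf D\xi=0$, so that $\mathsf D(x_i-\xi)=x_i-\xi$ for $i\in C$. By the Leibniz rule
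$\mathsf D\gm^M\subseteq\gm^M$ and $(\mathsf D-h)\gq^h\subseteq\gq^{h+1}$ for $h\ge0$, where
$\gq^0:=A$. Then \eqref{formE2} gives
\[
(\cE-\gamma-h)(\gq^h+\gm^M)\subseteq\gq^{h+1}+\gm^M .
\]
Let $f\in s^{2M+1}R$ and set $\tilde f:=\prod_{h=0}^{M-1}(\cE-\gamma-h)f$. The last inclusion
shows that $\tilde f\in\gm^M$, and \eqref{loss} shows that $\tilde f\in sR$. By \eqref{s0} we
get $\tilde f\in\mathcal J$. Using \eqref{loss} again,
\[
0=\tau(\tilde f)=(-1)^M\prod_{h=0}^{M-1}(\gamma+h)\;\tau(f).
\]
If $\gamma\notin\{0,-1,-2,\dots\}$, it follows that $\tau$ vanishes on $s^{2M+1}R$. Then
$s^{2M+1}\in\mathcal J\subseteq\gp$, which contradicts $s\notin\gp$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{rigidity}}]
(i) If $\lambda$ is non-resonant, none of the numbers \eqref{exponent} is a non-positive
integer. Since $n\ge1$, Lemma \ref{lem:cluster} shows that there is no minimal prime over
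$\mathcal J$. Hence $\mathcal J=R$ and $\tau=0$. This holds for all $z$ in a dense subset of
$\C^q$, so $\Theta=0$.

(ii) If $\lambda=2$, the exponent \eqref{exponent} is non-positive only when $c=1$ and $\xi$ is
one of the $z_k$. Thus, modulo any minimal prime over $\mathcal J$, the variables
$x_1,\dots,x_n$ are equal to $n$ distinct points among $z_1,\dots,z_q$. For $n>q$ this is
impossible, and $\Theta=0$ as before.

(iii) Let $\lambda=2$ and $n=q$. For a permutation $\varpi$ let $\gm_\varpi\subset R$ be the
maximal ideal of the point $(z_{\varpi(1)},\dots,z_{\varpi(n)})$, and let
$I:=\bigcap_\varpi\gm_\varpi$. We have just seen that every minimal prime over $\mathcal J$ is
one of the $\gm_\varpi$. Hence $I^M\subseteq\mathcal J$ for some $M\ge2$.

Choose $v\in\mathfrak a$ with $v'(z_k)=1$ for all $k$. In \eqref{Dv} we have
$v(x_i)\equiv x_i-z_{\varpi(i)}$ modulo $\gm_\varpi^2$, and the term of order zero belongs to
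$\gm_\varpi$. Therefore $(D_v-h)\gm_\varpi^h\subseteq\gm_\varpi^{h+1}$ for all $\varpi$ and
$h$. Since $I^h=\bigcap_\varpi\gm_\varpi^h$, the operator $\prod_{h=1}^{M-1}(D_v-h)$ maps $I$
into $\mathcal J$. By \eqref{invariance} we conclude that $\tau$ vanishes on $I$.

If $f\in R$ is symmetric then $f-f(z)\in I$, and so $\tau(f)=f(z)\tau(1)$. The polynomial
$\pi_n$ spans the part of lowest degree of $\cV_2^{\otimes n}$, hence $\Theta\pi_n=\kappa\pi_n$
for some $\kappa\in\C$. We obtain $(\Theta(\pi_nf))(z)=\kappa\,\pi_n(z)f(z)$ for all $z$ in a
dense set. This means that $\Theta(\pi_nf)=\kappa\,\pi_nf$.
\end{proof}

\section{Conclusion of the proofs}\label{sec:end}

\begin{proof}[{\bf Proof of Theorem \ref{General}}]
It is enough to consider a non-zero formal first integral $F$ of fixed degree $d\ge1$ and fixed
momentum. We must show that no such $F$ exists for non-resonant $\lambda$, and that $F$ is a
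multiple of a power of $H$ for $\lambda=2$.

\smallskip
\noindent{\bf Zero momentum.} Let $F_{p,q}$ be the leading term of $F$. By Lemma
\ref{lem:leading} and Proposition \ref{straight} there is a non-zero intertwiner $\Theta$ with
$n=r+p$. If $\lambda$ is non-resonant this contradicts Proposition \ref{rigidity}-(i).

If $\lambda=2$, Proposition \ref{rigidity}-(ii) gives
\begin{equation}\label{ineq}
r+p\le q .
\end{equation}
Hence no monomial of $F$ has more positive than negative modes. By \eqref{reflection} the same
is true for $F^\vee$. So each monomial of $F$ has as many positive as negative modes, that is
$p=q$ and $F=F_{p,p}$. Now \eqref{ineq} forces $r=0$. By Propositions \ref{straight} and
\ref{rigidity}-(iii) we have $T(\phi)=\kappa\,\phi^{\otimes p}$. By \eqref{ephi} and
\eqref{defT},
\[
F=\kappa\,\langle\psi,\phi\rangle^p=\kappa\,(2\pi)^{-p}H^p .
\]

\smallskip
\noindent{\bf Non-zero momentum.} We show that this case does not occur. By
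\eqref{reflection} the product $FF^\vee$ is a formal first integral of degree $2d$ and zero
momentum. By the first part of the proof $FF^\vee=\kappa H^d$ for some $\kappa\in\C$, with
$\kappa=0$ in the non-resonant case.

Denote by a subscript $N$ the polynomial obtained from a homogeneous series by setting
$m_j=0$ for $|j|>N$. Take $N>k_0$ so large that $F_N\ne0$. Then
$\kappa H_N^d=F_NF_N^\vee\ne0$. The quadratic form $H_N$ has rank at least $4$, so it is
irreducible. By unique factorization $F_N$ is a multiple of a power of $H_N$. Hence $F_N$ has
zero momentum, which is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{Main}, \ref{Main2} and \ref{Main3}}]
We saw in section \ref{sec:setting} that the three equations have the form \eqref{eq} and
satisfy \eqref{hyp}. For $a\ne0$ the number $\lambda=-1/a$ fails to be non-resonant exactly when
$a=-c/k$ with integers $c\ge1$ and $k\le2$, $k\ne0$. These values are excluded in Theorem
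\ref{Main3}. So all the statements on formal first integrals follow from Theorem
\ref{General}.

Let now $F$ be a $C^\infty$ first integral of \eqref{EWP} or \eqref{Kir}, and let $F^{(d)}$ be
the term of degree $d$ of its Taylor series at the origin. For a real trigonometric polynomial
$m$ in the phase space and small $\varepsilon$ we have
$dF(\varepsilon m)[um_\theta+2u_\theta m]=0$. Expanding in $\varepsilon$ we get
$dF^{(d)}(m)[um_\theta+2u_\theta m]=0$ for all $d$. For $m$ supported in $|j|\le N$ this is a
polynomial identity in the $m_j$. It holds when $m_{-j}=\overline{m_j}$, hence it holds
identically. So the coefficients of $F^{(d)}$ define a formal first integral.

By Theorem \ref{General}, on trigonometric polynomials we have $F^{(2p+1)}=0$ and
$F^{(2p)}=f_pH^p$ for some constants $f_p$. By density these identities hold on the whole phase
space. If $F$ is analytic, then $F=\sum_pf_pH^p$ on a ball centered at the origin. Since $H$
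does not vanish identically on this ball, the series $f(t):=\sum_pf_pt^p$ has a positive radius
of convergence.
\end{proof}

\appendix

\section{Technical Lemmata}\label{app}

Both lemmata are standard, and we include the proofs for completeness.

\begin{lem}\label{lem:sl2}
Let $P(S,\phi)$ be a non-zero polynomial on $\C^L\times\C^L$, homogeneous of degree $r$ in $S$
and of degree $p$ in $\phi$. If $d_SP(S,\phi)[\phi]=0$ identically, then $r\le p$.
\end{lem}

\begin{proof}
Let $\mathsf E:=\sum\phi_j\partial_{S_j}$ and $\mathsf F:=\sum S_j\partial_{\phi_j}$. Then
$\mathsf EP=0$ and $[\mathsf E,\mathsf F]P=(p-r)P$. Consider the Hermitian product for which
the monomials $S^{\mu}\phi^{\nu}$ are orthogonal, with squared norm $\mu!\,\nu!$. For this
product $\mathsf F$ is the adjoint of $\mathsf E$. Hence
$0\le\|\mathsf FP\|^2=(\mathsf E\mathsf FP,P)=(p-r)\|P\|^2$.
\end{proof}

\begin{lem}\label{lem:local}
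Let $\mathcal J$ be an ideal of $R=\C[x_1,\dots,x_n]$, let $\gp$ be a minimal prime over
$\mathcal J$, and set $A=R_\gp$, $\gm=\gp A$. Then there are $M\ge2$ and
$s_0\in R\setminus\gp$ such that $s_0R\cap\gm^M\subseteq\mathcal J$.
\end{lem}

\begin{proof}
By minimality, $\gm$ is the only prime of $A$ which contains $\mathcal JA$. Since $A$ is
Noetherian, $\gm^M\subseteq\mathcal JA$ for some $M\ge2$. Each element of the ideal
$Q:=\mathcal JA\cap R$ is multiplied into $\mathcal J$ by some element of $R\setminus\gp$. Since
$Q$ is finitely generated, there is $s_0\in R\setminus\gp$ with $s_0Q\subseteq\mathcal J$. Let
$f\in R$ and $s_0f\in\gm^M$. Since $s_0$ is a unit of $A$, we have $f\in\gm^M\cap R\subseteq Q$.
Hence $s_0f\in\mathcal J$.
\end{proof}

\end{document}
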